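\documentclass[leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\WW}{\mathbb W}
\newcommand{\cC}{\mathcal C}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\norm}[1]{\left\lVert #1\right\rVert}
\newcommand{\e}{\mathrm e}

\title[The Exact Persistence Threshold]{The Exact Persistence Threshold for Stochastic Delay Equations with multiplicative noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{stochastic delay differential equation; Mackey--Glass equation; persistence; Lyapunov exponent; time reversal; invariant measure; null recurrence}
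\subjclass[2020]{34K50, 37H15, 60J05}

\begin{document}
\begin{abstract}
We determine the persistence threshold of
\begin{equation*}
 dX(t)=[-\gamma X(t)+r f(X(t-\tau))]\,dt+\sigma X(t)\,dW(t)
\end{equation*}
for all $\gamma,r,\tau,\sigma>0$. For a class of feedbacks containing those of Mackey--Glass and Nicholson, positive solutions are bounded away from zero in probability if and only if
\begin{equation*}
 \int_{\R}u\exp\left\{-\frac{u^2}{2\sigma^2\tau}
 -\frac{(\gamma+\frac12\sigma^2)u+rf'(0)\e^{-u}}{\sigma^2}\right\}du>0.
\end{equation*}
In that case there is exactly one non-trivial invariant measure, and it attracts exponentially fast in total variation. If the integral is negative, solutions die out almost surely. If it vanishes, they tend to zero in probability, although almost every path is unbounded. The criterion comes from a closed formula for the first Lyapunov exponent of the linearized equation, which we obtain by time reversal.
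\end{abstract}
\maketitle

\section{Introduction}
\label{sec:intro}
\noindent The blood cell model of Mackey and Glass \cite{MG} and Nicholson's blowflies model \cite{GBN} both describe a population whose members die at rate $\gamma$ and whose offspring need a time $\tau$ to mature. Their feedback functions are, respectively,
\begin{equation}\label{eq:examples}
 f(x)=\frac{x}{1+x^n}\quad(n\ge1),\qquad f(x)=x\e^{-ax}\quad(a>0).
\end{equation}
White noise in the mortality rate leads to the It\^o equation
\begin{equation}\label{eq:main}
 dX(t)=[-\gamma X(t)+r f(X(t-\tau))]\,dt+\sigma X(t)\,dW(t),
\end{equation}
where $W$ is a standard Brownian motion. The basic question is for which parameters the population survives.

Van den Bosch, van Gaans, and Verduyn Lunel \cite{BGV} reduced the existence of a non-trivial invariant measure to boundedness away from zero in probability. They conjectured this property for $rf'(0)>\gamma$ and small noise, and they left open whether the measure is unique, is mixing, and has a density. Van den Bosch and Stavroulakis \cite[Thm.~1.1]{BS} settled the conjecture by proving persistence whenever
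\begin{equation}\label{eq:old}
 r\liminf_{x\to0^+}\frac{f(x)}x>c,\qquad c:=\gamma+\frac12\sigma^2.
\end{equation}
Their simulations indicate that \eqref{eq:old} is not necessary. They also related the problem to the first Lyapunov exponent of
\begin{equation}\label{eq:linear}
 dG(t)=[-\gamma G(t)+bG(t-\tau)]\,dt+\sigma G(t)\,dW(t),
\end{equation}
with $b$ the left-hand side of \eqref{eq:old}. A positive exponent implies persistence, and a negative one implies extinction if $rf(x)\le bx$ for all $x>0$ \cite[Prop.~5.2]{BS}. The exponent itself is given there by a subadditive limit, and the case of a vanishing exponent is not treated. Estimates for such exponents go back to Mohammed and Scheutzow \cite{MS}. J\"ungling and Kinzel \cite{JK} met \eqref{eq:linear} as a model for chaotic delay systems. They derived approximations for large delay and reported that they could not find a closed formula.

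In this paper we compute the exponent, and we describe the dynamics of \eqref{eq:main} above, below, and at the resulting threshold. The constants $\gamma,r,\tau,\sigma$ are always positive. Our standing assumption is the following.
\begin{itemize}
\item[(H1)] $f:[0,\infty)\to[0,\infty)$ is Borel measurable, $f(x)\le Lx$ for some $L$, and $\kappa:=\liminf_{x\to0^+}f(x)/x>0$.
\end{itemize}
Every feedback allowed in \cite{BS} satisfies (H1). We write $\bar\kappa:=\limsup_{x\to0^+}f(x)/x$.

\medskip
\noindent\textbf{Definitions.} Let $\cC$ be the set of $\varphi\in C([-\tau,0];[0,\infty))$ with $\varphi(0)>0$. A \emph{solution} always has a $\cC$-valued initial history $\Psi$, possibly random but independent of $W$. It is \emph{persistent}, or bounded away from zero in probability, if
\begin{equation}
 \lim_{\varepsilon\to0^+}\sup_{t\ge0}\PP\{X(t)\le\varepsilon\}=0.
\end{equation}
The segments $X_t:=X(t+\cdot)|_{[-\tau,0]}$ form a Markov process on $\cC$, with transition kernels $P_t$. A \emph{non-trivial invariant measure} is an invariant probability measure of this process on $\cC$.

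\medskip
For $b\ge0$, put $U_b(u):=(cu+b\e^{-u})/\sigma^2$ and
\begin{equation}\label{eq:lambda}
 \lambda(b):=\frac1\tau\,
 \frac{\int_\R u\exp\{-u^2/(2\sigma^2\tau)-U_b(u)\}\,du}
      {\int_\R \exp\{-u^2/(2\sigma^2\tau)-U_b(u)\}\,du}.
\end{equation}

\begin{theorem}[The first Lyapunov exponent]\label{thm:exponent}
Let $b>0$. Every solution of \eqref{eq:linear} satisfies $t^{-1}\log G(t)\to\lambda(b)$ almost surely. The same holds for the fundamental solution, whose history is $\mathbf 1_{\{0\}}$.
\end{theorem}

The function $\lambda$ is strictly increasing and has a unique zero $b_*\in(0,c)$; see Lemma~\ref{lem:zero}. Thus $b>b_*$ exactly when the numerator in \eqref{eq:lambda} is positive. Some of our statements use a condition at infinity or at zero:
\begin{itemize}
\item[(H2)] $r\limsup_{x\to\infty}f(x)/x<b_*$;
\item[(H3)] $f(x)/x\le\kappa+o(1/|\log x|)$ as $x\to0^+$.
\end{itemize}
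Condition (H2) holds if $f$ is bounded. Condition (H3) holds if $f'$ is H\"older continuous near zero, or if $f(x)\le\kappa x$ near zero.

\begin{theorem}[The persistence threshold]\label{thm:main}
Assume \textnormal{(H1)}, and let $X$ be a solution of \eqref{eq:main}.
\begin{enumerate}
\item[(i)] If $r\kappa>b_*$, then $X$ is persistent.
\item[(ii)] If $r\bar\kappa<b_*$, then $X(t)\to0$ with positive probability, and with probability one under \textnormal{(H2)}. Almost surely on this event,
\begin{equation}\label{eq:rate}
 \lambda(r\kappa)\le\liminf_{t\to\infty}\frac{\log X(t)}t
 \le\limsup_{t\to\infty}\frac{\log X(t)}t\le\lambda(r\bar\kappa)<0.
\end{equation}
\item[(iii)] If $r\kappa=b_*$ and \textnormal{(H2)}, \textnormal{(H3)} hold, then $X(t)\to0$ in probability. If moreover $f(x)/x=\kappa+o(1/|\log x|)$ as $x\to0^+$, then $\limsup_{t\to\infty}X(t)=\infty$ almost surely.
\end{enumerate}
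\end{theorem}

\begin{theorem}[Uniqueness and exponential mixing]\label{thm:mixing}
Assume \textnormal{(H1)}, \textnormal{(H2)}, and $r\kappa>b_*$. Then there is exactly one non-trivial invariant measure $\pi$, and for some $C,\alpha>0$,
\begin{equation}\label{eq:mixing}
 \norm{P_t(\varphi,\cdot)-\pi}_{\mathrm{TV}}
 \le C\bigl(\varphi(0)^{-1}+\norm{\varphi}_\infty\bigr)\e^{-\alpha t},
 \qquad\varphi\in\cC,\quad t\ge0.
\end{equation}
The law of $\varphi(0)$ under $\pi$ is equivalent to Lebesgue measure on $(0,\infty)$.
\end{theorem}

\begin{remark}
Since $b_*<c$, part (i) strictly improves \eqref{eq:old} for every $\tau,\sigma>0$. As $\tau$ runs from $0$ to $\infty$, the threshold $b_*$ decreases from $c$ to $\sigma^2\exp\psi(c/\sigma^2)$, where $\psi$ is the digamma function (Proposition~\ref{prop:parameters}). Once Theorem~\ref{thm:exponent} is known, part (i) can also be deduced from \cite[Prop.~5.2]{BS} for the feedbacks considered there. Part (ii) does not require $f(x)\le\kappa x$, so it covers Allee effects. In part (iii), neither (H2) nor (H3) can be dropped, and the $o$ in (H3) cannot be replaced by $O$ (Proposition~\ref{prop:sharp}).
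\end{remark}

The main step is to find an invariant law for the shape of the segments of \eqref{eq:linear}. On a logarithmic scale it is Wiener measure, reweighted by a function of the endpoint. This is suggested by the Burke property of O'Connell and Yor \cite{OY}: when \eqref{eq:linear} is cut into intervals of length $\tau$, it becomes their semi-discrete polymer equation, with the end of each level glued to the start of the next. A different periodic version of that polymer is studied in \cite{CGS}. Our proof is a direct time reversal.

From the invariant law and the bilinear form of the adjoint theory \cite{HVL}, we build a functional whose mean grows exactly linearly along \eqref{eq:linear}. The same device is used by Benoist and Quint \cite{BQ} for products of random matrices. Along \eqref{eq:main}, this functional behaves like a random walk with a known drift near $\pm\infty$. Away from the threshold we exponentiate it, as is usual in stochastic persistence theory \cite{Benaim,FS,NNY}. At the threshold we use the method of Lamperti \cite{Lamperti}, with a passage time estimate in the style of \cite{AIM}.

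A stationary solution in $\cC$ cannot tend to zero in probability, and (H3) implies $\bar\kappa=\kappa$. The theorems above therefore give a complete answer for the classical models.

\begin{corollary}\label{cor:iff}
Let $f$ be bounded and satisfy \textnormal{(H1)} and \textnormal{(H3)}, as do the functions \eqref{eq:examples} with $\kappa=1$. The following are equivalent: some solution is persistent; every solution is persistent; a non-trivial invariant measure exists; $r\kappa>b_*$. The measure is unique when it exists.
\end{corollary}

Section~\ref{sec:solutions} collects pathwise bounds and irreducibility properties. Section~\ref{sec:prelim} contains the time reversal and the drift estimates. The three theorems are proved in Section~\ref{sec:proofs}. Section~\ref{sec:interpretation} discusses how the threshold depends on the parameters, and why the critical case needs its hypotheses.

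\section{Representation and basic properties of solutions}
\label{sec:solutions}
\noindent We work on a filtered probability space satisfying the usual conditions, on which $W$ is an $(\cF_t)$-Brownian motion and $\Psi$ is $\cF_0$-measurable. The symbols $\PP_\varphi,\EE_\varphi$ refer to the deterministic history $\varphi$. Constants $C$ may change from line to line and never depend on the history.

Measuring time in units of $\tau$ multiplies $\gamma,r,b,\sigma^2$ by $\tau$ and leaves both integrals in \eqref{eq:lambda} unchanged. We therefore take $\tau=1$, except in Section~\ref{sec:parameters}.

Let $\Phi(t):=\exp\{\sigma W(t)-ct\}$. As in \cite[Sec.~2]{BS}, It\^o's product rule shows that \eqref{eq:main} is equivalent to
\begin{equation}\label{eq:voc}
 X(t)=\frac{\Phi(t)}{\Phi(s)}X(s)+r\int_s^t\frac{\Phi(t)}{\Phi(v)}f(X(v-1))\,dv,
 \qquad0\le s\le t.
\end{equation}
Under (H1), this formula defines a unique global solution, one unit interval at a time, and the solution is positive on $[0,\infty)$. It also gives the Markov property of the segments. The construction works equally for histories in the cone $\cB$ of bounded Borel functions $\varphi:[-1,0]\to[0,\infty)$ with $\varphi(0)>0$.

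We measure a segment by the number of adults together with the recruits already on their way:
\begin{equation}
 N(\varphi):=\varphi(0)+r\int_{-1}^0f(\varphi(s))\,ds,\qquad N_n:=N(X_n).
\end{equation}
For integers $n\ge0$, set
\begin{equation}
 K_n:=\max_{s,t\in[n,n+1]}\frac{\Phi(t)}{\Phi(s)},\qquad
 \Theta_n:=(1+rL)^3K_nK_{n+1}K_{n+2}K_{n+3}.
\end{equation}
These variables are independent of $\cF_n$, have moments of all orders, and have laws that do not depend on $n$. In particular, $n^{-1}\log\Theta_n\to0$ almost surely.

\begin{proposition}\label{prop:size}
Under \textnormal{(H1)}, for every integer $n\ge0$,
\begin{gather}
 X(t)\le\Theta_nN_n\ \text{ on }[n,n+4],\qquad
 X(t)\ge N_n/\Theta_n\ \text{ on }[n+1,n+4],\label{eq:sandwich}\\
 |\log N_{n+3}-\log N_n|\le\log\Theta_n,\label{eq:increment}\\
 N_{n+3}\ge X(n+3)\ge\frac{N_n}{K_n}\,\frac{\Phi(n+3)}{\Phi(n+1)}.\label{eq:kick}
\end{gather}
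\end{proposition}

\begin{proof}
Formula \eqref{eq:voc} with $s=n$ gives, for $t\in[n,n+1]$,
\begin{equation}\label{eq:onestep}
 \frac{X(n)}{K_n}\le X(t)\le K_nN_n,\qquad
 \frac{N_n}{K_n}\le X(n+1)\le N_{n+1}\le(1+rL)K_nN_n.
\end{equation}
Iteration yields \eqref{eq:sandwich} and \eqref{eq:increment}. For \eqref{eq:kick}, use \eqref{eq:voc} with $s=n+1$ and discard the integral.
\end{proof}

Let $\WW_T$ be the law of $\sigma W|_{[0,T]}$. We need Girsanov's theorem in the following form \cite[Thm.~7.7]{LS}. Suppose that $d\zeta=\beta(t,\zeta)\,dt+\sigma\,dW$ on $[0,T]$ with $\zeta(0)=0$, where $\beta$ is non-anticipating and $\int_0^T\beta(t,w)^2dt<\infty$ for every continuous path $w$. Then the law of $\zeta$ is equivalent to $\WW_T$, and its density $k$ satisfies
\begin{equation}\label{eq:girsanov}
 \sigma^2\log k(w)=\int_0^T\beta(t,w)\,dw(t)-\frac12\int_0^T\beta(t,w)^2\,dt.
\end{equation}
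Its use for the ergodic theory of delay equations goes back to Scheutzow \cite{Scheutzow}.

We shall mostly observe the process at multiples of $3$. Put
\begin{equation}
 Q:=P_3,\qquad \cC_R:=\{\varphi\in\cC:|\log N(\varphi)|\le R\},
\end{equation}
and let $\nu$ be the law of $\exp\{\sigma W(2+\cdot)\}|_{[-1,0]}$. Since $\varphi(0)\le N(\varphi)\le(1+rL)\norm\varphi_\infty$, the sets $\{N<a\}$ and $\{N>a\}$ have positive $\nu$-measure for every $a>0$.

\begin{proposition}\label{prop:access}
Assume \textnormal{(H1)}. For all $\varphi\in\cC$ and $t\ge2$, the measure $P_t(\varphi,\cdot)$ is equivalent to $\nu$. If $\nu(E)>0$, then $\inf_{\varphi\in\cC_R}Q(\varphi,E)>0$ for every $R$.
\end{proposition}

\begin{proof}
Suppose that $\norm\varphi_\infty\le M$ and $\varphi(0)\ge1/M$. On $[0,2]$, the process $\zeta(t):=\log X(t)-(1-t)_+\log\varphi(0)$ starts at zero and has drift
\[
 \beta(t,\zeta)=\mathbf 1_{\{t<1\}}\log\varphi(0)-c+\frac{rf(X(t-1))}{X(t)}.
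\]
Here $X$ is expressed through $\varphi$ and $\zeta$, so that $|\beta(t,w)|\le C_M\e^{2\norm w_\infty}$. By \eqref{eq:girsanov}, the law of $\zeta$ has a positive density $k$ with $\int|\log k|\,d\WW_2\le C_M'$. As $X_2=\exp\zeta(2+\cdot)$, the first assertion follows for $t=2$, and hence for $t\ge2$.

Let $\varepsilon=\nu(E)>0$. Markov's inequality gives $\WW_2\{\log k<-2C_M'/\varepsilon\}\le\varepsilon/2$, whence
\[
 P_2(\varphi,E)\ge\tfrac12\varepsilon\exp\{-2C_M'/\varepsilon\}.
\]
Finally, start from any history in $\cC_R$. By \eqref{eq:onestep}, with probability at least $1/2$ the segment $X_1$ satisfies the two bounds above, with $M$ depending only on $R$.
\end{proof}

In the terminology of \cite{MT}, the kernel $Q$ is thus irreducible and aperiodic. The space $\cC$ is covered by countably many small sets \cite[Prop.~5.2.4]{MT}. One of them has positive $\nu$-measure, so it is reached uniformly from $\cC_R$. Hence every $\cC_R$ is small, and the following standard results apply.
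\begin{itemize}
\item[(M1)] Suppose that $V:\cC\to[1,\infty)$ has small sublevel sets and $QV\le qV+C$ with $q<1$. Then $Q$ has a unique invariant probability measure $\pi$, and $\norm{Q^n(\varphi,\cdot)-\pi}_{\mathrm{TV}}\le CV(\varphi)\varrho^n$ for some $\varrho<1$ \cite[Chs.~15--16]{MT}.
\item[(M2)] Suppose that $V:\cC\to[0,\infty)$ is bounded on $\cC_R$ and $QV\le V-1+C\mathbf 1_{\cC_R}$. Then $Q^n(\varphi,\cdot)$ converges in total variation to an invariant probability measure, for every $\varphi$ \cite[Thms.~11.3.4 and 13.0.1]{MT}.
\item[(M3)] If $Q$ has no invariant probability measure, then $Q^n(\varphi,\cC_R)\to0$ for every $R$ and every $\varphi\in\cC_R$ \cite[Sec.~18.2]{MT}.
\end{itemize}

\section{Preliminary lemmata}
\label{sec:prelim}
\noindent After locating the zero of $\lambda$ in Section~\ref{sec:zero}, we treat the linear equation in Sections~\ref{sec:reversal} and~\ref{sec:functional}. Section~\ref{sec:drift} passes to the nonlinear equation.

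\subsection{The zero of the explicit exponent}\label{sec:zero}
\begin{lemma}\label{lem:zero}
The function $\lambda$ in \eqref{eq:lambda} is continuous and strictly increasing on $[0,\infty)$, and $\lambda(0)=-c<0<\lambda(c)$.
\end{lemma}

\begin{proof}
Continuity follows from dominated convergence, and $\lambda(0)$ is a Gaussian mean. For $b>0$, the derivative $\lambda'(b)$ is a positive multiple of the covariance of $u$ and $-\e^{-u}$ under the weight in \eqref{eq:lambda}. Both functions are strictly increasing, so $\lambda'(b)>0$. The numerator in \eqref{eq:lambda} equals
\begin{equation}\label{eq:I}
\begin{gathered}
 I(b,\tau):=\int_0^\infty u\,\e^{-u^2/(2\sigma^2\tau)}g_b(u)\,du,\\
 g_b(u):=2\e^{-b\cosh(u)/\sigma^2}\sinh\Bigl(\frac{b\sinh u-cu}{\sigma^2}\Bigr),
\end{gathered}
\end{equation}
and $g_c>0$ on $(0,\infty)$.
\end{proof}

\subsection{Time reversal and the invariant shape}\label{sec:reversal}
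Fix $b>0$. The time-one map of \eqref{eq:linear} is the random operator $S$ on $\cB$ given by
\begin{equation}\label{eq:S}
 (S\varphi)(t-1):=\Phi(t)\Bigl[\varphi(0)+b\int_0^t\frac{\varphi(s-1)}{\Phi(s)}\,ds\Bigr],
 \qquad0\le t\le1.
\end{equation}
For a continuous path $\xi$ on $[0,1]$ with $\xi(0)=0$, define the normalized history $\chi_\xi(t-1):=\e^{\xi(t)-\xi(1)}$. The random path $\eta(t):=\log(S\chi_\xi)(t-1)$ also starts at zero, and
\begin{equation}\label{eq:shape}
 S\chi_\xi=\e^{\eta(1)}\chi_\eta.
\end{equation}
Write $\WW=\WW_1$, and let $\mu$ be the probability measure proportional to
\begin{equation}
 \e^{-U_b(\xi(1))}\,\WW(d\xi).
\end{equation}
Its density is bounded, and $\int\xi(1)\,\mu(d\xi)=\lambda(b)$ by \eqref{eq:lambda}.

\begin{lemma}[Invariant shape]\label{lem:invariant}
If $\xi$ has law $\mu$ and is independent of $W$, then $\eta$ has law $\mu$.
\end{lemma}

\begin{proof}
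Put $F(x):=b\e^{-x}-c=-\sigma^2U_b'(x)$. For fixed $\xi$, It\^o's formula gives
\[
 d\eta(t)=F(u(t))\,dt+\sigma\,dW(t),\qquad u(t):=\xi(1)+\eta(t)-\xi(t).
\]
Note that $u(0)=\xi(1)$ and $u(1)=\eta(1)$. By \eqref{eq:girsanov}, the law of $\eta$ has a density $k(\xi,\cdot)$ with respect to $\WW$.

From now on, regard $(\xi,\eta)$ as coordinates under $\WW\otimes\WW$. Let $t_i=i2^{-m}$, $F_i=F(u(t_i))$, and let $\Delta_i$ denote the increment over $[t_i,t_{i+1}]$. Then
\begin{equation}\label{eq:forward}
 \sigma^2\log k(\xi,\eta)=\lim_{m\to\infty}\sum_iF_i\,\Delta_i\eta-\frac12\int_0^1F(u(t))^2\,dt
\end{equation}
in probability. This also provides a jointly measurable version of $k$.

Let $\hat\xi(t):=\xi(1)-\xi(1-t)$. The map $(\xi,\eta)\mapsto(\hat\eta,\hat\xi)$ preserves $\WW\otimes\WW$, and it replaces $u(t)$ by
\[
 \eta(1)+\hat\xi(t)-\hat\eta(t)=u(1-t).
\]
Applying it to \eqref{eq:forward} and reversing the order of summation, we find that
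\begin{equation}\label{eq:backward}
 \sigma^2\log k(\hat\eta,\hat\xi)=\lim_{m\to\infty}\sum_iF_{i+1}\,\Delta_i\xi-\frac12\int_0^1F(u(t))^2\,dt
\end{equation}
in probability. The difference of the sums in \eqref{eq:forward} and \eqref{eq:backward} is
\begin{equation}\label{eq:difference}
 \sum_i\frac{F_i+F_{i+1}}2\,\Delta_iu-\frac12\sum_i(F_{i+1}-F_i)(\Delta_i\eta+\Delta_i\xi).
\end{equation}

We compute its limit path by path. Almost surely, $\varepsilon_m:=\sum_i(|\Delta_i\xi|^3+|\Delta_i\eta|^3)$ tends to zero. By the trapezoidal rule, the first sum in \eqref{eq:difference} is $\int_{u(0)}^{u(1)}F(x)\,dx+O(\varepsilon_m)$. By Taylor's formula, the second sum is
\[
 \sum_iF'(u(t_i))\bigl[(\Delta_i\eta)^2-(\Delta_i\xi)^2\bigr]+O(\varepsilon_m).
\]
This tends to zero, because $F'\circ u$ is continuous and the dyadic quadratic variation measures of both $\xi$ and $\eta$ converge weakly to $\sigma^2dt$, almost surely. Hence \eqref{eq:difference} converges to $\sigma^2[U_b(\xi(1))-U_b(\eta(1))]$. We have proved that
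\begin{equation}\label{eq:balance}
 \e^{-U_b(\xi(1))}k(\xi,\eta)=\e^{-U_b(\eta(1))}k(\hat\eta,\hat\xi)
 \qquad\WW\otimes\WW\text{-a.e.}
\end{equation}
Integrate over $\xi$. Since $\int k(\hat\eta,\hat\xi)\,\WW(d\xi)=1$ for almost every $\eta$, the lemma follows.
\end{proof}

\subsection{A functional with constant drift}\label{sec:functional}
For $\chi,\varphi\in\cB$, define
\begin{equation}
\begin{gathered}
 \langle\chi,\varphi\rangle:=\chi(0)\varphi(0)+b\int_0^1\chi(-s)\varphi(s-1)\,ds,\\
 H(\varphi):=\int\log\langle\chi_\xi,\varphi\rangle\,\mu(d\xi).
\end{gathered}
\end{equation}
The bilinear form is symmetric. The functional $H$ is nondecreasing, and $H(a\varphi)=H(\varphi)+\log a$ for constants $a>0$.

\begin{lemma}\label{lem:H}
There is a constant $A$, depending only on $b,\gamma,\sigma$, such that for all $\varphi\in\cB$ and $a>0$,
\begin{equation}\label{eq:Hbounds}
 |H(\varphi)-\log\langle1,\varphi\rangle|\le A,\qquad
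 H(\varphi+a)\le H(\varphi)+\frac{Aa}{\varphi(0)}.
\end{equation}
Moreover,
\begin{equation}\label{eq:Hdrift}
 \EE H(S\varphi)=H(\varphi)+\lambda(b).
\end{equation}
\end{lemma}

\begin{proof}
Since $\chi_\xi(0)=1$, we have
\[
 \Bigl|\log\frac{\langle\chi_\xi,\varphi\rangle}{\langle1,\varphi\rangle}\Bigr|\le2\norm\xi_\infty,
 \qquad
 \log\frac{\langle\chi_\xi,\varphi+a\rangle}{\langle\chi_\xi,\varphi\rangle}
 \le\frac{a(1+b)\e^{2\norm\xi_\infty}}{\varphi(0)}.
\]
Integration against $\mu$ gives \eqref{eq:Hbounds}. Next, \eqref{eq:S} yields
\begin{align*}
 \langle\chi,S\varphi\rangle={}&\chi(0)\varphi(0)\Phi(1)
 +b\chi(0)\int_0^1\frac{\Phi(1)}{\Phi(s)}\varphi(s-1)\,ds
 +b\varphi(0)\int_0^1\chi(-t)\Phi(t)\,dt\\
 &+b^2\iint_{0<s<t<1}\chi(-t)\frac{\Phi(t)}{\Phi(s)}\varphi(s-1)\,ds\,dt.
\end{align*}
Exchange $\chi$ and $\varphi$, and replace $\Phi$ by $\hat\Phi(t):=\Phi(1)/\Phi(1-t)$. The substitution $(s,t)\mapsto(1-t,1-s)$ shows that the first and last terms are unchanged and the middle two are interchanged. Thus $\langle\chi,S\varphi\rangle=\langle\hat S\chi,\varphi\rangle$, where $\hat S$ is built from $\hat\Phi$. As $\hat\Phi$ and $\Phi$ have the same law on $[0,1]$, identity \eqref{eq:shape} and Lemma~\ref{lem:invariant} give
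\[
 \EE H(S\varphi)=\int\EE\log\langle S\chi_\xi,\varphi\rangle\,\mu(d\xi)
 =\int\bigl[\eta(1)+\log\langle\chi_\eta,\varphi\rangle\bigr]\mu(d\eta).
\]
This is \eqref{eq:Hdrift}. Fubini's theorem applies by the first inequality of this proof and the bound
\begin{equation}\label{eq:Ssize}
 K_0^{-1}\le\frac{\langle1,S\varphi\rangle}{\langle1,\varphi\rangle}\le(1+b)K_0,
\end{equation}
which is \eqref{eq:onestep} for the linear equation.
\end{proof}

\subsection{Drift estimates for the nonlinear equation}\label{sec:drift}
Assume (H1), and keep $b>0$ arbitrary. Define $T\varphi\in\cB$ and $h(\varphi)$ by
\begin{equation}
 (T\varphi)(s):=\begin{cases}rf(\varphi(s))/b,&-1\le s<0,\\ \varphi(0),&s=0,\end{cases}
 \qquad h(\varphi):=H(T\varphi).
\end{equation}
Since $\langle1,T\varphi\rangle=N(\varphi)$, we have
\begin{equation}\label{eq:hN}
 |h-\log N|\le A.
\end{equation}
By \eqref{eq:voc}, the segment $X_{n+1}$ is obtained by applying to $TX_n$ a copy of $S$ that is independent of $\cF_n$. Hence \eqref{eq:Hdrift} gives
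\begin{equation}\label{eq:decomposition}
 h(X_{n+1})-h(X_n)=\lambda(b)+m_{n+1}+e_{n+1},\qquad\EE[m_{n+1}\mid\cF_n]=0,
\end{equation}
where
\[
 m_{n+1}:=H(X_{n+1})-h(X_n)-\lambda(b),\qquad e_n:=H(TX_n)-H(X_n).
\]
By \eqref{eq:onestep}, \eqref{eq:Hbounds}, and \eqref{eq:Ssize},
\begin{equation}\label{eq:me}
 |m_{n+1}|+|e_{n+1}|\le C(1+\log K_n).
\end{equation}
The error $e_n$ is controlled by
\[
 \omega_\pm(x):=\sup_{0<y\le x}\Bigl(\pm\log\frac{rf(y)}{by}\Bigr)_+\in[0,\infty].
\]
Indeed, the monotonicity and scaling of $H$ imply that
\begin{equation}\label{eq:error}
 -\omega_-(\norm{X_n}_\infty)\le e_n\le\omega_+(\norm{X_n}_\infty).
\end{equation}

\begin{lemma}\label{lem:drift}
For $\varphi\in\cC$, write $N=N(\varphi)$, $\Delta:=h(X_3)-h(\varphi)$, and $d(\varphi):=\EE_\varphi\Delta$.
\begin{enumerate}
\item[(a)] We have $-3\omega_-(\sqrt N)-CN\le d(\varphi)-3\lambda(b)\le3\omega_+(\sqrt N)+CN$.
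\item[(b)] If $rf(x)-bx$ is bounded above, then $d(\varphi)\le3\lambda(b)+C/N$. If it is bounded below, then $d(\varphi)\ge3\lambda(b)-C/N$.
\item[(c)] We have $C^{-1}\le\EE_\varphi\Delta^2\le C$, and $\EE_\varphi\e^{p\Delta}\le1+p\,d(\varphi)+Cp^2$ for $|p|\le1$.
\item[(d)] Let $0<\alpha\le2$. Uniformly in $\varphi$, as $z:=-h(\varphi)\to\infty$,
\[
 \EE_\varphi(z-\Delta)_+^\alpha-z^\alpha
 =\alpha z^{\alpha-2}\Bigl[-z\,d(\varphi)+\frac{\alpha-1}2\EE_\varphi\Delta^2+o(1)\Bigr].
\]
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:decomposition}, $d(\varphi)-3\lambda(b)=\EE_\varphi[e_1+e_2+e_3]$. On $\{\Theta_0\le N^{-1/2}\}$ we have $X\le\sqrt N$ on $[0,3]$, and we use \eqref{eq:error}. The complementary event has probability at most $CN^2$. By \eqref{eq:me} and the Cauchy--Schwarz inequality, it contributes at most $CN$. This proves (a).

If $rf(x)\le b(x+a)$ for all $x$, then $TX_j\le X_j+a$. So \eqref{eq:Hbounds} and \eqref{eq:sandwich} give $e_j\le Aa/X(j)\le Aa\Theta_0/N$ for $j=1,2,3$. If $rf(x)\ge b(x-a)$ for all $x$, then $X_j\le TX_j+a$, and likewise $e_j\ge-Aa\Theta_0/N$. This proves (b).

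From \eqref{eq:increment} and \eqref{eq:hN},
\begin{equation}\label{eq:Delta}
 |\Delta|\le2A+\log\Theta_0.
\end{equation}
Together with $\e^x\le1+x+x^2\e^{|x|}$, this gives the upper bounds in (c). By \eqref{eq:kick},
\[
 \Delta\ge-2A-\log K_0+\log\frac{\Phi(3)}{\Phi(1)}.
\]
The last term is a nondegenerate Gaussian variable independent of $K_0$. Hence $\inf_\varphi\PP_\varphi\{\Delta\ge1\}>0$, which gives the lower bound.

For (d), expand to second order on $\{|\Delta|\le z/2\}$, where the remainder is $O(z^{\alpha-3}|\Delta|^3)$. By \eqref{eq:Delta}, the contribution of $\{|\Delta|>z/2\}$ to each term decays faster than any power of $z$.
\end{proof}

\begin{lemma}[Lyapunov functions]\label{lem:lyapunov}
In each of the four cases below, there exist $p\in[-1,1]$ of the indicated sign, $q\in(0,1)$, $R>0$, and a function $V$ with $C^{-1}N^p\le V\le CN^p$, such that $QV\le CV$ on $\cC$ and $QV\le qV$ on the indicated region.
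\[
\begin{array}{clcl}
 &\text{assumption}&\text{sign}&\text{region}\\[2pt]
 (1)&r\kappa>b_*&p<0&\log N\le-R\\
 (2)&r\bar\kappa<b_*&p>0&\log N\le-R\\
 (3)&r\limsup_{x\to\infty}f(x)/x<b_*&p>0&\log N\ge R\\
 (4)&r\liminf_{x\to\infty}f(x)/x>b_*&p<0&\log N\ge R
\end{array}
\]
In cases \textnormal{(1)} and \textnormal{(3)}, moreover,
\begin{equation}\label{eq:moment}
 QV\le qV+C,\qquad\sup_{n\ge0}\EE_\varphi N_{3n}^p\le C(1+N(\varphi)^p).
\end{equation}
\end{lemma}

\begin{proof}
Choose $b$ strictly between the two sides of the assumed inequality. Then $\lambda(b)\ne0$, and its sign is opposite to the one indicated for $p$. In case (1), $\omega_-$ vanishes near zero, and in case (2), $\omega_+$ does. In case (3), $rf(x)-bx$ is bounded above, and in case (4) it is bounded below. For large $R$, Lemma~\ref{lem:drift}(a),(b) therefore gives $p\,d(\varphi)\le-|p\lambda(b)|$ on the indicated region. By \eqref{eq:hN} and Lemma~\ref{lem:drift}(c), the function $V=\e^{ph}$ works when $|p|$ is small. In cases (1) and (3), $V$ is bounded outside the region. This gives the first inequality in \eqref{eq:moment}, and the second follows by iteration.
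\end{proof}

\section{Proofs of the main results}
\label{sec:proofs}
\noindent By conditioning on $\cF_0$ and using dominated convergence, it suffices to treat a deterministic history $\varphi$. For every $b>0$, the martingale differences in \eqref{eq:decomposition} are bounded in $L^2$, so they obey the strong law of large numbers. With \eqref{eq:sandwich} and \eqref{eq:hN}, this gives
\begin{equation}\label{eq:slln}
 \frac{\log X(t)}t=\lambda(b)+\frac1n\sum_{j=1}^ne_j+o(1),\qquad n=\lfloor t\rfloor-1\to\infty,
\end{equation}
almost surely. The averages on the right are almost surely bounded, by \eqref{eq:me}.

\begin{proof}[Proof of Theorem~\ref{thm:exponent}]
Take $rf(x)=bx$. Then $T$ is the identity and $e_j=0$, so \eqref{eq:slln} is the assertion. The derivation of \eqref{eq:slln} is valid for any history in $\cB$, and in particular for $\mathbf 1_{\{0\}}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textnormal{(i)}]
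Let $p<0$ be as in Lemma~\ref{lem:lyapunov}(1). For $t\in[3n+1,3n+4]$ we have $X(t)^p\le\Theta_{3n}^{|p|}N_{3n}^p$, and the two factors are independent. For $t\le1$ we have $X(t)\ge\varphi(0)/K_0$. Hence \eqref{eq:moment} gives
\[
 \sup_{t\ge0}\EE_\varphi X(t)^{p}\le C\bigl(1+\varphi(0)^{p}\bigr).
\]
Persistence follows from Markov's inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textnormal{(ii)}]
Take $V,p,q,R$ from Lemma~\ref{lem:lyapunov}(2), and put
\[
 \theta:=\inf\{n\ge0:\log N_{3n}>-R\},\qquad
 \mathcal E:=\Bigl\{\limsup_{n\to\infty}n^{-1}\log N_{3n}<0\Bigr\}.
\]
The process $q^{-(n\wedge\theta)}V(X_{3(n\wedge\theta)})$ is a nonnegative supermartingale. It converges, so $\mathcal E$ occurs almost surely on $\{\theta=\infty\}$. Optional stopping gives $\PP_\varphi\{\theta<\infty\}\le C\e^{pR}N(\varphi)^p$. Thus there is $\delta>0$ with $\PP_\varphi(\mathcal E)\ge1/2$ whenever $N(\varphi)<\delta$. Applying Proposition~\ref{prop:access} to $E=\{N<\delta\}$, we obtain
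\begin{equation}\label{eq:escape}
 \inf\{\PP_\varphi(\mathcal E):N(\varphi)\le M\}>0\qquad\text{for every }M>0.
\end{equation}
On $\mathcal E$ we have $X(t)\to0$ almost surely, by \eqref{eq:sandwich}. This proves the first claim.

By the Markov property and L\'evy's zero--one law, $\PP_{X_{3n}}(\mathcal E)\to\mathbf 1_{\mathcal E}$ almost surely. So \eqref{eq:escape} forces $N_{3n}\to\infty$ almost surely outside $\mathcal E$. Under (H2) this has probability zero, by \eqref{eq:moment} in case (3) and Fatou's lemma.

Finally, $\omega_+(0^+)=0$ for $b=r\bar\kappa$, and $\omega_-(0^+)=0$ for $b=r\kappa$. Using these two values of $b$ in \eqref{eq:error} and \eqref{eq:slln} gives \eqref{eq:rate} on $\{X(t)\to0\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textnormal{(iii)}]
Take $b=b_*=r\kappa$, so that $\lambda(b)=0$, and put $Z_n:=-h(X_{3n})$. Condition (H3) says that $\omega_+(x)=o(1/|\log x|)$. By Lemma~\ref{lem:drift}(a), $d(\varphi)\le o(1/z)$ as $z=-h(\varphi)\to\infty$. Parts (c) and (d) of that lemma then provide $R\ge1$ such that, on $\{Z_n>R\}$,
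\begin{equation}\label{eq:lamperti}
 \EE[Z_{n+1}-Z_n\mid\cF_{3n}]\ge-\frac1{Z_n},\qquad
 \EE\bigl[(Z_{n+1})_+^{3/2}\mid\cF_{3n}\bigr]\ge Z_n^{3/2}.
\end{equation}
Let $\theta:=\inf\{n\ge0:Z_n\le R\}$.

\emph{Part I. A passage time bound.} We claim that
\begin{equation}\label{eq:passage}
 z^2\le C\,\EE_\varphi\theta\qquad\text{whenever }z=-h(\varphi)\ge2R.
\end{equation}
We may assume that $\EE_\varphi\theta<\infty$. Let $\theta':=\inf\{n:Z_n\le z/2\}\le\theta$ and $g(y):=(z-y)_+^2$. We have $g(y+x)\le g(y)+g'(y)x+x^2$, and $-z\le g'(y)\le0$ for $y>z/2$. By \eqref{eq:lamperti} and Lemma~\ref{lem:drift}(c),
\[
 \EE[g(Z_{n+1})-g(Z_n)\mid\cF_{3n}]\le C\qquad\text{on }\{n<\theta'\}.
\]
Since $g(Z_0)=0$, it follows that
\[
 \tfrac14z^2\,\PP_\varphi\{\theta'\le n\}\le\EE_\varphi g(Z_{n\wedge\theta'})\le C\,\EE_\varphi\theta.
\]
Letting $n\to\infty$ proves \eqref{eq:passage}.

\emph{Part II. The mean return time is infinite.} Suppose that $Z_0>R$ and $\EE_\varphi\theta<\infty$. The Markov property and \eqref{eq:passage} give
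\[
 \EE_\varphi\bigl[Z_n^2\mathbf 1_{\{\theta>n\}}\bigr]\le4R^2+C\,\EE_\varphi(\theta-n)_+
 \le4R^2+C\,\EE_\varphi\theta.
\]
Thus $(Z_{n\wedge\theta})_+$ is bounded in $L^2$. By \eqref{eq:lamperti}, $(Z_{n\wedge\theta})_+^{3/2}$ is then a uniformly integrable submartingale. This yields $Z_0^{3/2}\le\EE_\varphi(Z_\theta)_+^{3/2}\le R^{3/2}$, a contradiction. Hence $\EE_\varphi\theta=\infty$ for every $\varphi$ outside $E:=\{h\ge-R\}$.

\emph{Part III. Convergence in probability.} Both $E$ and its complement have positive $\nu$-measure. By Proposition~\ref{prop:access} and Part II, the return time $\theta^+:=\inf\{n\ge1:X_{3n}\in E\}$ has infinite mean from every starting point. If $Q$ had an invariant probability measure $\pi$, then $\pi(E)>0$ by Proposition~\ref{prop:access}, while Kac's recurrence theorem would give $\int_E\EE_\varphi\theta^+\,\pi(d\varphi)\le1$. So there is no such measure.

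By (M3), $\PP_\varphi\{|\log N_{3n}|\le M\}\to0$ for all large $M$. By (H2) and \eqref{eq:moment}, $\sup_n\PP_\varphi\{\log N_{3n}>M\}\to0$ as $M\to\infty$. Therefore $N_{3n}\to0$ in probability, and \eqref{eq:sandwich} gives the same for $X(t)$.

\emph{Part IV. Unbounded paths.} This part does not use (H2). If $f(x)/x=\kappa+o(1/|\log x|)$, then $z\,d(\varphi)\to0$ by Lemma~\ref{lem:drift}(a). After enlarging $R$, Lemma~\ref{lem:drift}(c),(d) shows that $(Z_{n\wedge\theta})_+^{1/2}$ is a nonnegative supermartingale for every history. It converges, so $\{\theta=\infty,\ Z_n\to\infty\}$ is a null event. Applying this at every time, by the Markov property, shows that $\{Z_n\to\infty\}$ is null. Hence $\limsup_nN_{3n}>0$ almost surely.

Fix $\varepsilon,M>0$. By \eqref{eq:kick}, the probability $\PP\{X(3n+3)>M\mid\cF_{3n}\}$ is bounded below by a positive constant on $\{N_{3n}\ge\varepsilon\}$. The conditional Borel--Cantelli lemma now gives $\limsup_nX(3n)=\infty$ almost surely.
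\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mixing}]
Let $V_1$ and $V_3$ be the functions from cases (1) and (3) of Lemma~\ref{lem:lyapunov}, and set $V:=1+V_1+V_3$. Then $QV\le qV+C$ for some $q<1$, and each sublevel set of $V$ lies in some $\cC_R$. Also $V(\varphi)\le C(\varphi(0)^{-1}+\norm\varphi_\infty)$. By (M1), $Q$ has a unique invariant probability measure $\pi$, and \eqref{eq:mixing} holds at multiples of $3$.

For every $t$, the measure $\pi P_t$ is $Q$-invariant and hence equals $\pi$. Since $P_t$ does not increase total variation distances, \eqref{eq:mixing} extends to all $t$. By Proposition~\ref{prop:access}, $\pi=\pi P_2$ is equivalent to $\nu$, under which $\varphi(0)$ is lognormal.
\end{proof}

\section{Interpretation and sharpness of the threshold}
\label{sec:interpretation}
\noindent Section~\ref{sec:parameters} shows that delay favors persistence and that noise works against it. Section~\ref{sec:sharp} gives two families of feedbacks that are persistent exactly at the threshold.

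\subsection{Dependence on the delay and the noise}\label{sec:parameters}
Here $\tau>0$ is again arbitrary, and $\psi=\Gamma'/\Gamma$.

\begin{proposition}\label{prop:parameters}
\textnormal{(a)} For fixed $\gamma$ and $\sigma$, the threshold $b_*$ is strictly decreasing in $\tau$, with
\begin{equation}
 \lim_{\tau\to0^+}b_*=\gamma+\frac12\sigma^2,\qquad
 \lim_{\tau\to\infty}b_*=b_\infty:=\sigma^2\exp\psi\Bigl(\frac12+\frac{\gamma}{\sigma^2}\Bigr).
\end{equation}
\textnormal{(b)} For fixed $\gamma,\tau$, and $b>\gamma$, there is $\sigma_*>\sqrt{2(b-\gamma)}$ such that $\lambda(b)$ has the sign of $\sigma_*-\sigma$.
\end{proposition}

\begin{proof}
(a) We use \eqref{eq:I}. For $0<b<c$, the function $g_b$ is negative on an interval $(0,u_0)$ and positive on $(u_0,\infty)$. Let $b=b_*(\tau)$ and $\tau'>\tau$. The ratio $w(u)$ of the Gaussian weight for $\tau'$ to that for $\tau$ is strictly increasing. Since $I(b,\tau)=0$,
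\[
 I(b,\tau')=\int_0^\infty[w(u)-w(u_0)]\,u\,\e^{-u^2/(2\sigma^2\tau)}g_b(u)\,du>0.
\]
Hence $b_*(\tau')<b_*(\tau)$. For fixed $b\in(0,c)$ and small $\tau$, the negative contribution of $(0,u_0/2)$ to $I(b,\tau)$ outweighs the positive contribution of $(u_0,\infty)$. This gives the first limit. For $b>0$, dominated convergence and the substitution $y=b\e^{-u}/\sigma^2$ give
\begin{equation}\label{eq:largedelay}
 \lim_{\tau\to\infty}\tau\lambda(b)=\log\frac b{\sigma^2}-\psi\Bigl(\frac c{\sigma^2}\Bigr)
 =\log\frac b{b_\infty},
\end{equation}
which implies the second.

(b) Let $\tilde\sigma>\sigma$ and write $\tilde\sigma\tilde W=\sigma W+(\tilde\sigma^2-\sigma^2)^{1/2}B$, with $B$ an independent Brownian motion. Let $\tilde G$ and $G$ be the corresponding solutions of \eqref{eq:linear} with history $1$. The ratio $\tilde\Phi(t)/\tilde\Phi(v)$ equals $\Phi(t)/\Phi(v)$ times a factor of mean one that depends only on the increments of $B$ on $[v,t]$. Induction over delay intervals in \eqref{eq:voc} therefore gives $\EE[\tilde G(t)\mid W]=G(t)$. By Jensen's inequality, $\EE\log\tilde G(t)\le\EE\log G(t)$. Taking expectations in \eqref{eq:decomposition}, and using \eqref{eq:sandwich} and \eqref{eq:hN}, shows that $t^{-1}\EE\log G(t)\to\lambda(b)$. So $\lambda(b)$ is nonincreasing in $\sigma$.

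By \eqref{eq:lambda}, it is also real analytic in $\sigma>0$. It is positive when $c\le b$. It is negative for large $\sigma$, because $b_*>b_\infty>\sigma^2\e^{\psi(1/2)}$. Hence it has exactly one zero.
\end{proof}

In the setting of Corollary~\ref{cor:iff}, persistence thus holds for every delay if and only if $r\kappa\ge c$. Up to the case of equality, this is condition \eqref{eq:old}. It holds for some delay if and only if $r\kappa>b_\infty$. A lower bound of the form \eqref{eq:largedelay}, with $\sigma^2/2$ in place of $\sigma^2$ and the same $c$, is stated in \cite[eq.~(20)]{JK}.

For $r\kappa>\gamma$, the exact range of noise in the conjecture of \cite{BGV} is $\sigma<\sigma_*$. The simulations in \cite[Fig.~3]{BS} use $\gamma=1/2$ and $r=\kappa=\tau=1$, for which \eqref{eq:old} requires $\sigma<1$. They suggest persistence at $\sigma=1.2$ and its failure at $\sigma=1.4$. A numerical quadrature of \eqref{eq:lambda}, which plays no role in the proofs, gives $\sigma_*\approx1.39$.

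\subsection{The hypotheses in the critical case}\label{sec:sharp}

\begin{proposition}\label{prop:sharp}
Assume \textnormal{(H1)} and $r\kappa=b_*$. Every solution is persistent in each of the following cases.
\begin{enumerate}
\item[(a)] $f(x)=\kappa x$ for small $x$, and $\liminf_{x\to\infty}f(x)/x>\kappa$.
\item[(b)] $f$ is bounded, $f(x)\le2\kappa x$ for all $x$, and $f(x)=\kappa x(1+a/|\log x|)$ for small $x$. Here $a$ is sufficiently large in terms of $\gamma,\sigma,\tau$.
\end{enumerate}
\end{proposition}

Case (a) satisfies (H3), and case (b) satisfies (H2). In both cases $f$ can be chosen continuously differentiable and globally Lipschitz.

\begin{proof}
Take $\tau=1$. In case (a), let $\mathcal E':=\{\liminf_nn^{-1}\log N_{3n}>0\}$. The supermartingale argument in the proof of Theorem~\ref{thm:main}(ii), now with Lemma~\ref{lem:lyapunov}(4), gives $\PP_\varphi(\mathcal E')\ge1/2$ whenever $N(\varphi)$ is large. Part IV above gives $\limsup_nN_{3n}=\infty$ almost surely. By L\'evy's zero--one law, $\mathcal E'$ has probability one. So $X(t)\to\infty$ and $\inf_{t\ge0}X(t)>0$ almost surely, which implies persistence.

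In case (b), take $b=b_*$ and $L=2\kappa$. Then $\mu$, $A$, and the law of $\Theta_0$ do not depend on $a$. Choose $k\ge1$ with $\PP\{\Theta_0\le k\}\ge1/2$, and let $z=-h(\varphi)$ be large. On $\{\Theta_0\le k\}$ we have $N_0/k\le X_2\le kN_0$, and hence $TX_2\ge(1+a/(2z))X_2$ on $[-1,0)$. It follows that
\[
 \frac{\langle\chi_\xi,TX_2\rangle}{\langle\chi_\xi,X_2\rangle}\ge1+\frac a{2z}J(\xi),
 \qquad J(\xi):=\frac{b\int_{-1}^0\chi_\xi(s)\,ds}{k^2\langle\chi_\xi,1\rangle}\in(0,1).
\]
Thus $e_2\ge\frac a{4z}\int J\,d\mu$ on this event. As $\omega_-$ vanishes near zero, the proof of Lemma~\ref{lem:drift}(a) shows that the negative parts of $e_1,e_2,e_3$ have mean $O(N_0)$. Therefore
\[
 z\,d(\varphi)\ge\frac a8\int J\,d\mu-o(1)\qquad\text{as }z\to\infty.
\]
By \eqref{eq:Delta}, $\EE_\varphi\Delta^2$ is bounded independently of $a$. So for large $a$, Lemma~\ref{lem:drift}(d) shows that $V_0:=(-h)_+^2$ satisfies $QV_0\le V_0-2$ when $N$ is small.

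Let $V_3$ be the function from Lemma~\ref{lem:lyapunov}(3). As $N\to0$, we have $QV_3\to0$. As $N\to\infty$, we have $QV_3-V_3\to-\infty$, while $QV_0$ stays bounded. Hence (M2) applies to $V_0+V_3$ for large $R$. Consequently $N_{3n}$ converges in law to a positive random variable, and persistence follows from \eqref{eq:sandwich}.
\end{proof}

\end{document}
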